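# Building a Minimum Spanning Tree with $O(n\log n)$ Messages and Repairing It with $O(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network whose nodes know their neighbors' identifiers can find *some* edge leaving a tree with $O(n)$ short messages. Since 2015, the best bound for finding the *lightest* such edge has been larger by a factor of $\log n/\log\log n$. We close this gap for synchronous networks. As a result, a minimum spanning tree can be repaired after an edge update with $O(n)$ expected messages and no stored auxiliary data, which is optimal. It can also be built with $O(n\log n)$ messages, improving the $O(n\log^2 n/\log\log n)$ bound of King, Kutten, and Thorup. For spanning trees, broadcast, and leader election, we reduce the bound from $O(n\log n)$ to $O(n\sqrt{\log n})$ expected messages, in polynomial time.

**Keywords:** distributed algorithms, message complexity, minimum spanning trees

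## 1 Introduction

In 1983, Gallager, Humblet, and Spira [8] showed that a network with $n$ nodes and $m$ links can compute its own minimum spanning tree (MST) with $O(m+n\log n)$ messages of $O(\log n)$ bits. The term $m$ was long believed necessary. In 2015, King, Kutten, and Thorup [15] removed it in the synchronous $\mathrm{KT}_1$ CONGEST model, where each node initially knows the identifiers of its neighbors. The other term grew, however: their randomized algorithm sends $O(n\log^2 n/\log\log n)$ messages.

The increase comes from one operation, finding the lightest edge that leaves a tree. One broadcast and echo over the tree can test $O(\log n)$ weight intervals for a leaving edge, so the search in [15] traverses the tree $O(\log n/\log\log n)$ times. An arbitrary leaving edge takes only $O(1)$ expected traversals. Accordingly, [15] repairs a spanning tree after an edge deletion with $O(n)$ messages, but uses $O(n\log n/\log\log n)$ to repair an MST. This left open whether minimality costs anything extra in a repair, and whether the term $m$ can be dropped from the classical construction bound with no other loss.

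We resolve both questions for synchronous networks. We use the tree only a constant number of times, for many short and individually unreliable tests. The long searches run over other edges, among so few nodes that their cost is negligible.

### 1.1 Related Work

Awerbuch, Goldreich, Peleg, and Vainish [3] show that comparison-based broadcast needs $\Omega(m)$ messages in $\mathrm{KT}_1$. Kutten, Pandurangan, Peleg, Robinson, and Trehan [16] prove this bound for general randomized algorithms when neighbors' identifiers are unknown. King, Kutten, and Thorup [15] avoid these bounds by hashing edges so that internal edges cancel, as in the sketches of Ahn, Guha, and McGregor [1] and of Kapron, King, and Mountjoy [13]. We use the same cancellation.

Later work has mainly spent more messages to obtain other guarantees. Mashreghi and King [17], Ghaffari and Kuhn [9], Gmyr and Pandurangan [10], and Izumi, Kitamura, and Masuzawa [12] trade messages for rounds. Mashreghi and King [18] also treat asynchronous networks. To our knowledge, the message bounds of [15] have not been improved. Awerbuch, Cidon, and Kutten [2] achieve $O(n)$ amortized messages per update, but keep substantial data between updates. Our repair, like that of [15], is *impromptu*: between updates, a node remembers only which of its edges are in the tree.

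Several of our ingredients have precedents elsewhere. Karloff, Suri, and Vassilvitskii [14] split an MST instance by pairs of vertex classes. Solving a few random subproblems in order to discard most others is the method of Clarkson [5] and Chan [4]. Izumi, Emek, Wadayama, and Masuzawa [11] list leaving edges using Reed–Solomon syndromes. Leaving individual tests unreliable and catching their errors later is familiar from noisy computation; see Feige, Raghavan, Peleg, and Upfal [6]. Scheduling nodes by identifier goes back at least to Frederickson and Lynch [7].

### 1.2 Our Results

Our main tool is a *search in color classes* (Section 3), which finds the lightest edge leaving a tree of $s$ nodes with $O(s+\log^6 n)$ expected messages. Section 4 applies it to MST repair and construction. Section 5 uses color classes in a different way for unweighted problems.

| Problem | Previous bound [15] | This paper | Section |
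|---|---|---|---|
| Impromptu MST repair | $O(n\log n/\log\log n)^\star$ | $\Theta(n)^\star$ | 4.1 |
| MST construction | $O(n\log^2 n/\log\log n)$ | $O(n\log n)$ | 4.2 |
| Spanning tree, broadcast, leader election | $O(n\log n)$ | $O(n\sqrt{\log n})^\star$ | 5 |

**Table 1.** Numbers of messages. Starred bounds hold in expectation. All algorithms are correct with high probability (w.h.p.), meaning with probability $1-n^{-c}$ for any desired constant $c$.

Only the first bound is shown to be tight. Our repair uses synchrony, which the repair in [15] does not need. Our MST construction takes $O(n\log n)$ rounds, fewer than in [15]. Our spanning tree algorithm takes polynomially many rounds, more than in [15].

## 2 Preliminaries

**The Network Model.** The network is a connected simple graph $G$ on $n$ nodes. Identifiers (IDs) are distinct, and both IDs and weights are positive integers bounded by a known polynomial in $n$. A node knows $n$, its own ID, and the weight and far-end ID of each incident edge. Nodes have private random bits and work in synchronous rounds. In one round, a node may send $O(\log n)$ bits on each incident edge. In the construction problems, all nodes start together.

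Put $\ell=\lceil\log_2 n\rceil$. We assume that $n$ exceeds a sufficiently large constant, since otherwise the whole graph can be collected with $O(1)$ messages.

The *key* $\kappa(e)$ of an edge is the concatenation of its weight, its smaller ID, and its larger ID. Keys are distinct integers of $b=O(\ell)$ bits, and we compare edges by key. For a node set or tree $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$.

For constant $d$, we use uniform $d$-wise independent hash functions whose range size is a power of two. Truncated random polynomials over a binary field provide these with $O(\ell)$-bit seeds.

**Passes and Cancellation.** A *pass* over a rooted tree sends $O(\ell)$ bits from the root to every node and aggregates $O(\ell)$ bits on the way back. On a tree with node set $S$, it costs $O(|S|)$ messages and rounds.

A *filter* is a condition that the nodes of $S$ evaluate on their incident edges, such that the two ends of any edge inside $S$ agree. Let $X$ be the set of accepted edges in $\delta(S)$. Suppose each node takes the XOR of a label $\varphi(e)$, determined by $\kappa(e)$, over its accepted edges. Internal edges contribute twice, so one pass gives the root

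$$\bigoplus_{e\in X}\varphi(e).\tag{1}$$

The following primitives are essentially those of [15]. Appendix B gives a proof.

**Lemma 1.** *The root can*

- *(a) test whether $X$ is empty in one pass, with error probability at most $n^{-c}$ for any desired constant $c$;*
- *(b) find the lightest edge of $X$ with $O(\ell)$ such tests;*
- *(c) find some edge of a nonempty $X$ in $O(1)$ expected passes.*

**Error Convention.** We stop every algorithm after a fixed polynomial number of rounds, so it makes polynomially many tests of type (a). For large enough $c$, none of them errs w.h.p., and the remaining executions add $o(1)$ to the expected cost. We therefore treat these tests as exact. The shorter tests of Section 3 err much more often, and we account for their errors explicitly.

## 3 Searching in Color Classes

Let $T$ be a rooted tree in $G$ with $s$ nodes. Let $k$ be the largest power of two not exceeding $\ell^{1/4}$, and set

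$$q=k^{11},\qquad M=q^2=k^{22},\qquad s^*=\max(s,k^{23}),\qquad \sigma=4s^*/k^8 .$$

Since $k^4\le\ell<16k^4$, we have $s^*\le s+\ell^6$ and $\sigma\ell^2=O(s^*)$.

The root counts the nodes of $T$. It then broadcasts $s$, its own ID, and a pairwise independent *coloring* $\chi$ of all possible IDs with $q$ colors. The *type* of an edge $uv$, where $u$ has the smaller ID, is $(\chi(u),\chi(v))$. Either end of an edge can compute its type from $\chi$.

The *value* of a type is the least key of an edge of that type in $\delta(T)$, or $\infty$ if there is none. We want the least of these $M$ values. The root keeps a threshold $\theta$, initially $\infty$. A type is *promising* if its value is below $\theta$.

Two facts make types useful. First, a type has a name of only $O(\log\ell)$ bits, so one pass can identify many promising types. Second, the edges of a few types touch only a small fraction of $T$. Those nodes can afford a slow search, provided they communicate without using the rest of $T$.

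An *attempt* chooses $\chi$ as above and then runs the following steps for each *stage* $j=1,\dots,22$.

- **Sample.** The root broadcasts $\theta$ and a fresh pairwise independent hash function that samples each type with probability $k^{j-22}$.
- **List.** In one pass, the root obtains a list of at most $k^3$ types. The list is intended to consist of the sampled promising types.
- **Solve.** The root broadcasts the list. Let $W$ be the set of nodes of $T$ whose color occurs in a listed type. The root counts $W$ and reports failure if $|W|>\sigma$. Otherwise, the nodes of $W$ find the lightest edge of a listed type in $\delta(T)$. If this edge exists and its key is below $\theta$, that key becomes the new $\theta$.

After the last stage, the root uses Lemma 1(a) to test whether $\delta(T)$ contains a key below $\theta$. If so, it reports failure. Otherwise it returns the edge with key $\theta$, or reports that $\delta(T)$ is empty when $\theta=\infty$.

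**Theorem 2.** *An attempt uses $O(s+\log^6 n)$ messages and rounds. It reports failure with probability at most $1/2$, and otherwise finds the lightest edge leaving $T$ or determines that there is none. Attempts on node-disjoint trees can run simultaneously and independently.*

Appendix A implements the List and Solve steps and proves the theorem. The analysis shows that at most $k^{23-j}$ types are likely to remain promising after stage $j$, so the next sample fits in one message. The last stage samples every type.

## 4 Minimum Spanning Trees

### 4.1 Impromptu Repair

As in [15], the nodes have marked the edges of the minimum spanning forest. Edges are inserted or deleted one at a time, and each repair finishes before the next update. An update wakes the two ends of its edge. Every other node stays idle until it receives a message.

Deleting an unmarked edge requires no action. When a marked edge is deleted, its end with the smaller ID becomes the root of the marked tree $T$ that now contains it. The root repeats attempts until one succeeds, which takes at most two in expectation. By the cut property, marking the resulting edge, if there is one, restores the minimum spanning forest.

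An insertion of $uv$ is handled as in [15]. A pass from $u$ determines whether $v$ is in the same tree and, if so, finds the heaviest edge on the tree path to $v$. If the trees differ, $uv$ is marked. Otherwise $uv$ replaces that heaviest edge if it is lighter.

For a lower bound, take a cycle on $n$ nodes and delete an edge opposite its heaviest edge $f$. The ends of $f$ must now mark it. They are at distance $\Omega(n)$ from the update, so waking them takes $\Omega(n)$ messages. The upper and lower bounds therefore match.

**Theorem 3.** *A minimum spanning forest can be repaired impromptu after an edge insertion or deletion, w.h.p., with $O(n)$ expected messages and rounds. Every repair algorithm with constant success probability needs $\Omega(n)$ expected messages on some input.*

### 4.2 Construction

We run Borůvka's algorithm, starting with one *fragment* per node. While fragments are numerous, the additive term in Theorem 2 is too expensive. During that period we use the procedure FindMin-C of [15, Section 3.1]. On a tree of $s$ nodes, it takes $O(s\ell/\log\ell)$ messages and rounds in the worst case. It returns the lightest leaving edge with probability at least $2/3-n^{-c}$, and w.h.p. it returns either that edge or nothing.

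**Theorem 4.** *An MST can be constructed w.h.p. with $O(n\log n)$ messages and rounds.*

*Proof.* Phases have fixed lengths. In each phase, every fragment searches once for its lightest leaving edge, and fragments merge along the edges found. All these edges belong to the MST.

Because keys are distinct, each merged component contains either one fragment that found no edge or two fragments that found the same edge. The root of the former, or the smaller-ID end of the latter edge, roots the new tree by a broadcast. Merging thus costs $O(n)$ messages and rounds per phase.

Suppose there are $f\ge2$ fragments. Their searches succeed independently, each with probability at least $1/2$, and $y$ successes reduce the number of fragments by at least $y/2$.

The first $O(\log\ell)$ phases use FindMin-C. By a Chernoff bound, $y\ge f/4$ except with probability $e^{-f/16}$. Hence, w.h.p., each phase with $f\ge n/\ell^6$ leaves at most $7f/8$ fragments, and these phases end with at most $n/\ell^6$ fragments. They cost $O(\log\ell)\cdot O(n\ell/\log\ell)=O(n\ell)$ in total.

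All later phases use Theorem 2, and each costs $O(n+f\ell^6)=O(n)$. The new fragment count $f'$ satisfies $\mathbb E[f'-1]\le\frac34(f-1)$. By Markov's inequality, one fragment remains w.h.p. after $O(\ell)$ such phases. ∎

## 5 Spanning Trees, Broadcast, and Leader Election

To go below $n\log n$, we cannot contact every node in every Borůvka phase. Instead, a fragment will usually contact just one color class. If this is unlikely to reveal a leaving edge, then the fragment's cut is simple enough that almost all of its nodes can be removed from the problem.

Let $h$ be the least power of two with $h\ge\sqrt\ell$. Let $H$ be the graph of edges that have carried a message so far. We first make $H$ connected and then extract a spanning tree from it.

Time is divided into *slots* indexed by IDs. Only one node or fragment initiates work in a slot. Its messages can be sent one at a time, so congestion does not arise.

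### 5.1 Clusters and Fragments

Every edge is *live* or *dead*, and both ends know which. Initially all edges are live. Dead edges may still carry messages. We maintain disjoint node sets, again called fragments, with two invariants:

- **(I1)** The ends of each dead edge are connected in $H$.
- **(I2)** Each end of a live edge lies in a fragment, and each fragment lies within one component of $H$.

A fragment is a disjoint union of *clusters*. One member of each cluster is its *center*. Each member is joined to its center by a path of at most two edges of $H$, known to both of them. The centers of a fragment form a rooted tree whose links are paths of at most five edges of $H$. Its root is the fragment's *leader*. These paths may pass through arbitrary nodes, and a message carries its route.

To initialize, each node of degree less than $h$ sends a message on all its edges, which become dead. Every other node $v$ fixes a set $N_v$ of $h$ neighbors. In its slot, $v$ asks whether any node of $N_v$ has been *claimed*. If none has, $v$ becomes a center and claims all of $N_v$. Otherwise, $v$ joins the cluster of a center that claimed a node of $N_v$, using the path through that node. Being claimed does not affect a node's own membership.

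The claimed sets are disjoint, so there are at most $n/h$ centers. Each cluster starts as a fragment. Initialization takes $O(nh)$ messages and establishes both invariants.

Let $\gamma(F)$ be the number of centers of a fragment $F$, and define its *weight* by

$$\omega(F)=\gamma(F)+|F|/h+2h .$$

A pass over all members costs $O(|F|)=O(h\,\omega(F))$ messages.

Now color the IDs with $h$ colors, and let $F_a$ be the set of members of color $a$. Consider a filter that accepts only edges whose ends have colors $a$ and $a'$. Centers know their members' IDs, so they can contact only the members of these colors. The other members contribute nothing to (1). Such a *restricted pass* costs

$$O\bigl(\gamma(F)+|F_a|+|F_{a'}|\bigr).\tag{2}$$

To *merge* $F$ into another fragment along a live edge $uv$ with $u\in F$, we reroot the center tree of $F$ at the center of $u$. We then link that center to the center of $v$ through $uv$. This costs $O(\gamma(F))$ messages and preserves the invariants.

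### 5.2 Merging or Dissolving a Fragment

A *turn* of $F$ begins with a pass over its centers to compute $\omega=\omega(F)$. It continues with independent steps. Each step is an *audit* with probability $1/h^2$ and a *trial* otherwise.

**Trials.** The leader draws a 4-wise independent coloring with $h$ colors. Using Lemma 1(a) and (c), it looks for a live edge in $\delta(F)$ with both ends of color $0$. If there is one, $F$ merges along it and the turn ends. By (2), a trial has expected cost $O(\omega)$.

**Audits.** The leader draws such colorings until every color has at most $2\omega$ members. By Chebyshev's inequality, a draw fails with probability at most $h(|F|/h)/\omega^2\le h/\omega\le1/2$. The centers can check a draw with $O(h\gamma(F))$ messages.

The leader then builds a set $D$ of edges, initially empty. Let $Z$ be the set of nodes, inside or outside $F$, that are incident to $h$ edges of $D$. For each unordered pair of colors, including equal colors, the leader repeats the following until no such edge remains:

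> Find a live edge of $\delta(F)$ with these end colors that is not in $D$ and has no end in $Z$, and add it to $D$.

Each search uses Lemma 1(a) and (c) with restricted passes. To keep the filter current, the leader tells the end in $F$ of each new edge of $D$, and announces each new node of $Z$ to all of $F$. By construction, $D$ has maximum degree at most $h$.

If $|D|$ reaches $h^2$, the search stops and $F$ merges along an edge of $D$. Otherwise, the search finishes with this property:

$$\text{every live edge of }\delta(F)\text{ is in }D\text{ or has an end in }Z.\tag{3}$$

In that case $F$ *dissolves*, in three steps.

1. Each node of $F$ sends a message on each of its live edges that is in $D$ or whose other end is in $Z$. These edges become dead.
2. Each node of $F\setminus Z$ declares its remaining live edges dead, without sending messages on them.
3. Each node of $F\cap Z$ that still has a live edge becomes a one-node cluster. It links along one such edge to the fragment at the other end. We call these nodes *migrants*. All other nodes of $F$ cease to belong to any fragment.

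An edge treated in step 2 is not in $D$ and has no end in $Z$. By (3), both of its ends are in $F\setminus Z$. So both declare it dead, and they are connected in $H$ by (I2). All live edges between $F\cap Z$ and $F$ die in step 1, so each edge used in step 3 leads to a different fragment. Both invariants are preserved.

An audit always ends the turn. It makes $O(h^2)$ searches, each of expected cost $O(\omega)$. Since $|Z|\le2|D|/h\le2h$, the announcements and the dissolution cost $O(h^2+h|F|)$. The expected cost of an audit is therefore $O(h^2\omega)$.

**Lemma 5.** *If a turn of $F$ ends in dissolution with probability $p$, its expected cost is $O\bigl(\omega(F)(1+h^2p)\bigr)$.*

*Proof.* Given the past, a step has expected cost $O(\omega)+h^{-2}\,O(h^2\omega)=O(\omega)$. It thus suffices to show that the number $N$ of steps satisfies $\mathbb E N\le4+h^2p$. The set of live edges in $\delta(F)$ does not change before the last step.

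Suppose first that this set contains $h^2$ edges forming a graph of maximum degree at most $h$. Let $Y$ count those whose ends both receive color $0$ in a trial. Then $\mathbb EY=1$. Separating equal, adjacent, and disjoint pairs of edges gives

$$\mathbb EY^2\le 1+h^2\cdot2h\cdot h^{-3}+h^4\cdot h^{-4}=4 .$$

Hence $\Pr[Y>0]\ge(\mathbb EY)^2/\mathbb EY^2\ge1/4$. Every step ends the turn with probability at least $1/4$, so $\mathbb EN\le4$.

If there is no such set of edges, then $|D|$ cannot reach $h^2$, and every audit dissolves $F$. In this case

$$p=\sum_{i\ge1}\Pr[N\ge i]\,h^{-2}=\mathbb EN/h^2. \qquad ∎$$

### 5.3 The Complete Algorithm

A *phase* has one slot for every possible ID. A fragment takes a turn in its leader's slot, unless another fragment has already merged into it during that phase. The arrival of a migrant does not count as a merge.

To enforce this rule, a merge sends a notice up the receiving center tree. The notice stops at the leader, or at a center that has already seen a notice in this phase. A notified fragment keeps its leader for the rest of the phase, so stopping early is safe. In each phase, notices cost $O(1)$ messages per center and per merge.

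Every randomized loop in a turn exits with probability $\Omega(1/h^2)$ per iteration. Except with probability $n^{-\omega(1)}$, no such loop runs more than $n$ times. Slots of a fixed polynomial length therefore suffice.

A fragment that survives a phase has skipped its turn, so it has absorbed another fragment. Thus each phase at least halves the number of fragments.

**Warm-up phases.** In the first $\log_2h$ phases we use a simpler turn. The fragment applies Lemma 1(a) and (c) to all its live edges, with passes over all its members. It merges if it finds an edge, and otherwise dissolves with $D=Z=\emptyset$. These phases cost $O(n\log h)$ expected messages and leave at most $n/h^2$ fragments.

**Main phases.** We then run $\ell+1$ phases with the turns of Section 5.2, after which no fragment remains. There are at most $n/h^2$ dissolutions, and hence at most $2n/h$ migrations.

For accounting, regard a migrant as a new node and a new center each time it migrates. Altogether there are then at most $3n$ nodes and $3n/h$ centers. So any family of at most $n/h^2$ disjoint fragments has total weight at most $8n/h$.

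The fragments that take turns in one phase form such a family. So do all the fragments that dissolve during the main phases. Applying Lemma 5 to each turn, conditioned on the preceding execution, bounds the total expected cost by

$$O\bigl((\ell+1)\cdot n/h+h^2\cdot n/h\bigr)=O(n\sqrt\ell).$$

The notices in these phases add $O(\ell n/h)$ messages.

**Extracting the tree.** With no fragments left, (I2) implies that every edge is dead. Since $G$ is connected, (I1) implies that $H$ is connected and spanning.

The node with ID $i$ now waits $2ni$ rounds. If it has heard nothing by then, it floods its ID over $H$. The flood from the smallest ID finishes before another can start. It elects that node, and each other node takes as its parent a neighbor from which it first heard the flood. The flood uses at most $2|E(H)|$ messages, which is at most twice the number already sent. A broadcast on the resulting tree takes $n-1$ more.

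Adding the costs of all the parts proves our last result.

**Theorem 6.** *Spanning tree construction, broadcast, and leader election can be performed w.h.p. in polynomially many rounds with $O(n\sqrt{\log n})$ expected messages.*

## 6 Discussion

In synchronous $\mathrm{KT}_1$ networks, repairing an MST costs the same as repairing an arbitrary spanning tree, up to a constant factor. The classical $O(m+n\log n)$ construction bound also holds with the term $m$ deleted. We have not optimized constants, and those in Section 3 are large.

For the construction problems we know no lower bound beyond $\Omega(n)$. It remains open whether a spanning tree can be built with $O(n)$ messages in polynomial time, and whether an MST requires $\Omega(n\log n)$. It would also be interesting to obtain linear-cost repair without synchrony.

## Appendix A: Correctness and Cost of the Search in Color Classes

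We use the notation of Section 3. In a given stage, let $A$ be the set of sampled promising types.

**Lemma 7 (sampling).** *Suppose at most $k^{24-j}$ types are promising at the start of stage $j$. With probability at least $1-2/k$, both of the following hold:*

1. *$|A|\le k^3$.*
2. *At most $k^{23-j}$ promising types have a value below the value of every type in $A$.*

*Proof.* We have $\mathbb E|A|\le k^{24-j}k^{j-22}=k^2$. By Markov's inequality, the first claim fails with probability at most $1/k$.

The second claim is immediate if at most $k^{23-j}$ types are promising. Otherwise, let $Y$ count the sampled types among the $k^{23-j}$ promising types of least value. Then $\mathbb EY=k$, and pairwise independence gives $\operatorname{Var}Y\le k$. Hence $\Pr[Y=0]\le1/k$. The second claim holds whenever $Y>0$. ∎

**Lemma 8 (listing).** *One pass produces a list of at most $k^3$ types. If $|A|\le k^3$, this list equals $A$ with probability at least $1-1/k$.*

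*Proof.* Identify the types with the elements of $\mathbb F_M$, and write $\tau(e)$ for the type of $e$. Let $r=b+\log_2M=O(\ell)$, and fix a surjective $\mathbb F_2$-linear map $\pi:\mathbb F_{2^r}\to\mathbb F_M$. The root broadcasts independent uniform $x,y\in\mathbb F_{2^r}$.

Use the filter that accepts edges of sampled type with key below $\theta$, and the label

$$\varphi(e)=\Bigl(\pi\bigl(y\,x^{\kappa(e)}\bigr)\,\tau(e)^i\Bigr)_{0\le i<2k^3},$$

where $0^0=1$. The label has $2k^3\log_2M=O(\ell)$ bits. By (1), the root learns the sums $\sum_\tau z_\tau\tau^i$ for $0\le i<2k^3$, where

$$z_\tau=\pi\Bigl(y\sum_{e\in X,\ \tau(e)=\tau}x^{\kappa(e)}\Bigr).$$

If $\tau\notin A$, the inner sum is empty and $z_\tau=0$. If $\tau\in A$, the inner sum is a nonzero polynomial in $x$ of degree less than $2^b$. It vanishes with probability at most $2^{b-r}=1/M$. When it does not vanish, $z_\tau$ is uniform in $\mathbb F_M$. So $\Pr[z_\tau=0]\le2/M$ for each $\tau\in A$. For $|A|\le k^3$, the support of $z$ is therefore exactly $A$, except with probability at most $2k^3/M\le1/k$.

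Any $2k^3$ columns of the matrix $(\tau^i)_{i,\tau}$ form an invertible Vandermonde matrix. Thus at most one vector with at most $k^3$ nonzero entries produces the received sums. The root lists the support of that vector, or lists nothing if there is no such vector. ∎

**Lemma 9 (solving).** *For any list with $|W|\le\sigma$, the lightest edge of a listed type in $\delta(T)$ can be found, or shown not to exist, with $O(s+\sigma\ell^2)$ messages and rounds.*

*Proof.* Call an edge *listed* if its type is listed. Each end of a listed edge lies in $W$ or outside $T$.

The root broadcasts a starting time. The nodes of $W$ then run $\ell+2$ phases, each lasting a fixed number $O(\sigma\ell)$ of rounds. They maintain a partition of $W$ into *pieces*. A piece is a rooted tree made of listed edges, and initially every piece is a single node.

In a phase, each piece finds its lightest leaving listed edge by Lemma 1(b), using passes over its own tree. It sends the ID of the root of $T$ across this edge, and the far end answers only if it belongs to $T$. Call the piece *settled* if it has no leaving listed edge or if the far end is outside $T$. Each unsettled piece then merges along its edge, as in the proof of Theorem 4. A phase costs $O(|W|\ell)$ messages.

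We claim that a new piece containing an old settled piece $P$ is settled. If $P$ has no leaving listed edge, nothing merges into it. Otherwise, let $f\in\delta(T)$ be the edge it found. Every other old piece in the union has a chain of chosen edges leading to $P$. An edge chosen by one piece also leaves the next piece of the chain, so the keys found along the chain do not increase. It follows that no old piece in the union has a leaving listed edge lighter than $f$. Since $f$ leaves the union, the claim holds.

Each unsettled new piece therefore contains at least two unsettled old pieces. After $\ell+1$ phases all pieces are settled, and the last phase computes their edges. All these edges lie in $\delta(T)$.

If $e^*$ is the lightest listed edge of $\delta(T)$, the piece containing its end in $T$ must find $e^*$. One pass over $T$ now returns the lightest of the pieces' edges. ∎

*Proof of Theorem 2.* Each of the 22 stages uses $O(1)$ passes over $T$ and at most one application of Lemma 9. A list occupies $O(k^3\log M)=O(\ell)$ bits. The attempt therefore costs $O(s+\sigma\ell^2)=O(s+\ell^6)$ messages and rounds.

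Whatever lists are produced, $\theta$ is always $\infty$ or the key of an edge in $\delta(T)$. The final test thus guarantees that every returned answer is correct.

It remains to bound the failure probability. The number of nodes of $T$ with a given color has mean $s/q$ and variance at most $s/q$. By Chebyshev's inequality and a union bound, some color occurs more than $2s^*/q$ times with probability at most

$$q\cdot\frac{s/q}{(s^*/q)^2}\le\frac{q^2}{s^*}\le\frac1k .$$

Outside this event, every list gives $|W|\le2k^3\cdot2s^*/q=\sigma$, so no Solve step reports failure.

Initially at most $M\le k^{23}$ types are promising, so Lemma 7 applies to stage 1. Suppose it applies to stage $j$. With probability at least $1-3/k$, both of its conclusions hold and the list equals $A$. The Solve step then makes $\theta$ at most the value of every type in $A$. At most $k^{23-j}$ types remain promising, which is the hypothesis for stage $j+1$.

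In stage 22 all types are sampled. If its list is correct, no promising type remains and the final test accepts. The total failure probability is at most $(1+22\cdot3)/k$, which is below $1/2$ for large $n$.

Finally, the only messages that leave $T$ are the membership queries of Lemma 9, and nodes outside $T$ ignore them. Attempts on disjoint trees therefore do not interfere, and their random choices are independent. ∎

## Appendix B: The Basic Cut Primitives

*Proof of Lemma 1.* For (a), choose a uniform $x\in\mathbb F_{2^r}$ with $r=b+\lceil c\ell\rceil$, and apply (1) with $\varphi(e)=x^{\kappa(e)}$. The result is zero if $X$ is empty. Otherwise it is the value of a nonzero polynomial of degree less than $2^b$, so it is zero with probability at most $n^{-c}$.

For (b), add the condition $\kappa(e)<t$ to the filter and perform a binary search on $t$.

For (c), choose a pairwise independent map $\psi$ from keys to $\{0,\dots,2^{b+2}-1\}$. Put $X_i=\{e\in X:\psi(\kappa(e))<2^i\}$ for $0\le i\le b+2$. One pass computes the parities of all the sizes $|X_i|$. A second computes the XOR of the keys in the first $X_i$ of odd size, if there is one. A third checks whether the result is a key in $X$, by computing the parity of the number of edges in $X$ with that key.

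The sets $X_i$ are nested, so this procedure succeeds whenever one of them is a singleton. For some $i$, the mean $\mu=\mathbb E|X_i|$ lies in $(1/4,1/2]$. Pairwise independence gives

$$\Pr[|X_i|=1]\ge\mu-\mu^2\ge3/16.$$

Repeating until the check succeeds therefore takes $O(1)$ expected passes. ∎
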